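\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainrestated}{Theorem~\ref{thm:main}}
\setlist[enumerate]{nosep,topsep=1ex}
\setlist[itemize]{nosep,topsep=1ex}

\renewcommand{\Pr}{\operatorname*{\mathbf{Pr}}}
\newcommand{\Ex}{\operatorname*{\mathbf{E}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tg}{\operatorname{tag}}
\newcommand{\hd}{\operatorname{head}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Step}{\textnormal{\textsc{RecoveryStep}}}
\newcommand{\Attempt}{\textnormal{\textsc{Attempt}}}

\title{High Probability via Early Stopping:\\
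A Short Proof for Sparse Nonnegative Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algorithms for sparse convolution typically hash the indices into buckets and process the buckets by FFT. A random hash function is good with constant probability, but each try costs a full FFT, so amplifying by repetition loses a logarithmic factor.

We avoid this loss by computing a growing prefix of the buckets and dropping the hash function as soon as the prefix looks bad. This gives a short proof of the main theorem of [Jin, Xu STOC'24]: the convolution of two nonnegative integer vectors, with $t$ nonzero output entries, can be computed by a Las Vegas algorithm in $O(t\log t)$ time with probability $1-1/t$. The original proof uses the large sieve inequality, Prony's method and extensive bit packing. A recent simpler algorithm [Vaughn 2026] attains this time in expectation, but its bound at probability $1-1/t$ is $O(t\log^2 t)$. We prove the full theorem from the FFT, Bertrand's postulate and textbook probability.
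\end{abstract}

\section{Introduction}

We study \emph{Sparse Nonnegative Convolution}. The input consists of two vectors $A,B\in\N^N$, each given by the list of its nonzero entries. The task is to list the nonzero entries of $A\star B$, where $(A\star B)[z]=\sum_{a+b=z}A[a]B[b]$. If there are $t$ of them, the natural target is $O(t\log t)$ time, the cost of a Fast Fourier Transform (FFT) of length $t$.

\paragraph*{Previous results.}
Cole and Hariharan~\cite{CH02} gave a Las Vegas algorithm with running time $O(t\log^2N)$. Bringmann, Fischer and Nakos~\cite{BFN21} reached $O(t\log t)$, plus a term polylogarithmic in $N$ and the largest entry, with a Monte Carlo algorithm of error probability $2^{-\sqrt{\log t}}$. They later gave a Las Vegas algorithm with expected time $O(t\log t\log\log t)$~\cite{BFN22}. Jin and Xu improved on all of these bounds.

\begin{theorem}[{\cite[Theorem 1.1]{JX24}}]\label{thm:main}
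There is a Las Vegas algorithm that takes $A,B\in\N^N$ and outputs $A\star B$, and whose running time is $O(t\log t)$ with probability at least $1-1/t$, where $t=\|A\star B\|_0$.
\end{theorem}

Their proof has two parts. The bound in expectation rests on a large sieve inequality for prime moduli and on higher-order moment tests. The high success probability needs a second sparse convolution algorithm, over a small field. That algorithm uses the limited-independence analysis of~\cite{BFN21} and a bit-packed version of Prony's method, including fast modular composition.

Vaughn~\cite{Vau26} recently found an elementary algorithm with expected time $O(t\log t)$. His tail bound is $O(t\log t\log(1/\delta))$ time with probability $1-\delta$, which, as he notes, is weaker than Theorem~\ref{thm:main}. This leaves the question:
\begin{center}
\emph{Does the high-probability bound also have a short and elementary proof?}
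\end{center}

\paragraph*{Our result.}
We give such a proof. It covers every $N$ and every entry size, works in the machine model of~\cite{JX24}, and also gives expected time $O(t\log t)$. It uses no lemma from earlier work on sparse convolution without proof. Our constants are large, and we have not tried to reduce them. The results of~\cite{JX24} on signed convolution and Hamming distances are separate from Theorem~\ref{thm:main} and are not treated here.

\subsection{Technical overview}

\paragraph*{Additive hashing.}
As in~\cite{BFN22,Vau26}, we recover the output piece by piece. Suppose $r$ entries are still missing. We hash the indices into $p$ buckets, obtain three moments of each bucket by FFT, and read off the buckets that hold exactly one missing entry. Following Vaughn, the hash function is a random linear form in a constant number of carry-free digits, so it is exactly additive and has collision probability $1/p$. We append these digits to the index as a random \emph{tag}. This removes the need for a separate length reduction. When $p$ is a suitable constant multiple of $r$, one such step halves $r$ with constant probability.

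\paragraph*{Stopping bad hash functions early.}
Call $O(t)$ time one \emph{unit}. Our budget is $O(\log t)$ units. To fail with probability only $1/t$ we want to try $\Theta(\log t)$ hash functions, yet one full FFT already costs $\log t$ units. The key observation is that the \emph{first $k$ buckets} cost only $\log k$ units, and that they form a random sample of all the buckets. They reveal the fraction of singleton buckets up to an error of about $k^{-1/2}$.

We therefore start with a constant $k$ and keep squaring it, for as long as the observed fraction of singletons is at least $\theta+k^{-1/4}$, where $\theta$ is a small constant. A hash function that survives until $k=p$ and recovers $\theta p$ entries pays for its own FFT, since each entry is recovered only once. A hash function that passes at $k$ and fails at $k^2$ wastes $O(\log k)$ units. But this requires the observed fraction to drop by about $k^{-1/4}$, which has probability $O(k^{-1/4})$. So the waste per hash function has an \emph{exponential tail}, and $O(\log t)$ hash functions waste $O(\log t)$ units in total with high probability.

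\paragraph*{Choosing the number of buckets.}
We do not know $r$, so we let $p$ search for it. After each step we halve $p$ if the first $128$ buckets were all empty, and double it otherwise. With probability $3/4$, a step either moves $p$ towards $128r$ or halves $r$. Hence $O(\log t)$ steps suffice with high probability.

\subsection{Further related works}

The closest work is~\cite{Vau26}, from which we take the carry-free digits and the linear hash on them. The singleton test and the $\ell_1$ certificate appear in~\cite{BFN22}. Our tags use multiply-shift hashing in the style of Dietzfelbinger~\cite{Die96}, much like the length reduction of~\cite{BFN22}. Screening hash functions before paying for a full FFT is also the plan of~\cite{JX24}, who do it by convolving over a small field.

Testing a random choice with growing effort against a falling threshold is the approach of Grossman and Moshkovitz~\cite{GM16} to their biased coin problem. Their bound carries extra logarithmic factors. We lose none because $\log k$ units buy $k$ samples, which we analyze as in two-point sampling~\cite{CG89}. The potential argument for $p$ is modeled on noisy binary search~\cite{FRPU94}. To our knowledge, the early-stopping FFT and the random walk on $p$ (Section~\ref{sec:whp}) are new for this problem.

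\subsection{Open questions}

Can the failure probability be made $t^{-\omega(1)}$ within $O(t\log t)$ time? Can early stopping help with signed inputs? There, entries that cancel in $A\star B$ need not cancel after tagging.

\paragraph*{Paper organization.}
Section~\ref{sec:prelim} fixes the model and the standard tools. Section~\ref{sec:hash} sets up the hashing. Section~\ref{sec:whp} gives the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $[n]=\{0,\dots,n-1\}$ and identify $\F_p$ with $[p]$. Logarithms have base $2$. For a vector $V$, the set of its nonzero positions is $\supp(V)$, their number is $\|V\|_0$, and $\|V\|_1=\sum_u|V[u]|$. Cyclic convolution of length $p$ is written $\star_p$. As in~\cite{BFN22}, we put $(\partial^eV)[u]=u^eV[u]$ and, for a map $h$ into $[p]$, $h(V)[y]=\sum_{u:\,h(u)=y}V[u]$.

We assume $A,B\neq0$, as otherwise the answer is $0$. Nonnegativity then gives $\|A\|_0,\|B\|_0\le t$. For $t=1$, read $O(t\log t)$ as $O(1)$.

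\subsection{Machine model}

We use the word RAM of~\cite[Section 2.2]{JX24}. The word length is $w=\Omega(\log t+\log(N\Delta))$, where $\Delta$ is the largest input entry, and every input index and entry fits in a word. Arithmetic on $O(w)$-bit integers takes constant time. In this model the FFT convolves two vectors of length $k\ge2$ with $O(w)$-bit integer entries in $O(k\log k)$ time.\footnote{The FFT needs roots of unity to $O(w)$ bits, which the model provides. One table of roots, built for the longest transform, also serves all the shorter ones.} We can draw a random word, or a uniform element of $\F_p$, in constant time.\footnote{Random words suffice. A call of Algorithm~\ref{alg:attempt} draws $O(\log T)$ field elements. Rejection sampling with at most $2\log T$ tries for each adds $O(\log^2T)$ time and less than $1/T$ failure probability, which fits within the bound of Lemma~\ref{lem:attempt}.}

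\subsection{Basic tools}

By Bertrand's postulate, $[m,2m]$ contains a prime for every integer $m\ge1$. We also use the following case of the Azuma--Hoeffding inequality~\cite{Azu67,Hoe63}. If each of $L$ successive events has probability at least $3/4$ conditioned on the past, then at least $5L/8$ of them occur, except with probability $e^{-L/32}$.

The next lemma is the classical method of convolving block by block~\cite{Sto66}.

\begin{lemma}[A prefix of a convolution]\label{lem:prefix}
Let $X,Y\in\Z^p$ have $O(w)$-bit entries, and let $2\le k\le p$. The first $k$ entries of $X\star_pY$ can be computed in $O(p\log k)$ time.
\end{lemma}
\begin{proof}
Cut $X$ into $\lceil p/k\rceil$ blocks of length $k$, padding the last with zeros. The block starting at $s$ contributes $\sum_{i\in[k]}X[s+i]\,Y[(y-s-i)\bmod p]$ to entry $y\in[k]$. This is entry $y+k-1$ of the convolution of the block with $\big(Y[(j-s-k+1)\bmod p]\big)_{j\in[2k-1]}$. So each block takes $O(k\log k)$ time.
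\end{proof}

\subsection{Sparsity test}

\begin{lemma}[see~\cite{BFN22}]\label{lem:moments}
Let $V$ be a nonnegative vector with moments $\mu_e=\sum_uu^eV[u]$. Then $V=0$ if and only if $\mu_0=0$. Moreover, $\|V\|_0=1$ if and only if $\mu_0>0$ and $\mu_0\mu_2=\mu_1^2$. In that case the nonzero entry has position $\mu_1/\mu_0$ and value $\mu_0$.
\end{lemma}
\begin{proof}
Use $V\ge0$ and the identity $\mu_0\mu_2-\mu_1^2=\sum_{u<v}(u-v)^2V[u]V[v]$.
\end{proof}

\section{Las Vegas Recovery by Additive Hashing}\label{sec:hash}

Until Section~\ref{sec:final}, fix a power of two $M\ge64$ and put
\[
T=M^4,\qquad d=10.
\]
The number $T$ is our guess for the output size. We assume $T\le\max\{t^2,2^{24}\}$, so every integer below has $O(w)$ bits.

\subsection{Tagging the indices}

Let $Q=2^{w+1}$, which exceeds every index of $A\star B$. Draw $\sigma_1,\dots,\sigma_d\in[QM]$ uniformly and independently, and define
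\[
g_i(x)=\lfloor\sigma_ix/Q\rfloor\bmod M,
\qquad
\bar x=x\cdot(2M)^d+\sum_{i=1}^dg_i(x)\,(2M)^{d-i}.
\]
Thus $\bar x$ is $x$ with $d$ digits appended in base $2M$. For any $u\in\N$, let $\tg(u)\in[2M]^d$ be its last $d$ digits in this base, and let $\hd(u)=\lfloor u/(2M)^d\rfloor$. The appended digits are less than $M$, so adding two tagged indices produces no carry among them:
\begin{equation}\label{eq:nocarry}
\hd(\bar a+\bar b)=a+b,\qquad \tg(\bar a+\bar b)=\tg(\bar a)+\tg(\bar b).
\end{equation}

Form $\bar A$ and $\bar B$ by moving each entry of $A$ and $B$ from position $x$ to position $\bar x$, and let $D=\bar A\star\bar B$. By~\eqref{eq:nocarry},
\begin{equation}\label{eq:untag}
(A\star B)[z]=\sum_{u:\,\hd(u)=z}D[u],
\end{equation}
so it suffices to compute $D$. Call the tags \emph{distinct} if $\tg$ is injective on $\supp(D)$.

\begin{lemma}\label{lem:tags}
If $4^dt\le T$, then $\|D\|_0\le T$, and the tags are distinct except with probability $1/(2M^2)$.
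\end{lemma}
\begin{proof}
Let $u=\bar a+\bar b\in\supp(D)$ have head $z=a+b\in\supp(A\star B)$. The $i$-th digit of its tag is $s=g_i(a)+g_i(b)$. Each of the two floors loses less than $1$, so
\begin{equation}\label{eq:digit}
\sigma_iz/Q\in s+[0,2)+M\Z.
\end{equation}
Given $z$, this leaves two possibilities for $s\bmod M$, hence four for $s\in[2M]$. Therefore $\|D\|_0\le4^dt\le T$.

Suppose two elements of $\supp(D)$ share a tag. Then their heads $z,z'$ differ, and~\eqref{eq:digit} gives
\begin{equation}\label{eq:close}
\sigma_i(z-z')\in(-2Q,2Q)+QM\Z\qquad\text{for all }i.
\end{equation}
Fix $z\ne z'$ in $\supp(A\star B)$. The number $\gamma=\gcd(z-z',QM)$ is a power of two below $Q$, so it divides $Q$. Modulo $QM$, the product $\sigma_i(z-z')$ is uniform over the $QM/\gamma$ multiples of $\gamma$, and fewer than $4Q/\gamma$ of these lie in $(-2Q,2Q)$. So~\eqref{eq:close} has probability at most $(4/M)^d$. A union bound over all pairs gives $t^2(4/M)^d\le4^{-d}M^{8-d}\le1/(2M^2)$.
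\end{proof}

\subsection{Inspecting the buckets}

We keep a list $C$ of the entries of $D$ recovered so far, initially empty, and view it as a vector. Every entry on the list will be exact. Hence the \emph{residual} $R=D-C$ is nonnegative and consists of the missing entries.

For a prime $p\ge2M$, a \emph{random hash function} into $p$ buckets is
\[
h(u)=\big(\langle\rho,\tg(u)\rangle+\tau\big)\bmod p,
\qquad\text{with $\rho\in\F_p^d$ and $\tau\in\F_p$ uniform and independent.}
\]
If the tags are distinct, then the values $h(u)$ for $u\in\supp(D)$ are uniform and \emph{pairwise independent}. Indeed, different tags stay different modulo $p\ge2M$, so $h(u)-h(u')$ is uniform over the choice of $\rho$. For each fixed $\rho$, the value $h(u)$ is uniform over the choice of $\tau$.

\emph{Bucket} $y\in[p]$ holds the positions $u\in\supp(R)$ with $h(u)=y$. It is a \emph{singleton} if it holds exactly one. To \emph{inspect} a bucket means to decide whether it is empty, a singleton, or neither, and to find the entry $(u,R[u])$ if it is a singleton.

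\begin{lemma}\label{lem:inspect}
Given $h$, after $O(\|A\|_0+\|B\|_0+\|C\|_0+p)$ preprocessing time, we can inspect the first $k$ buckets in $O(p\log k)$ time, for any $2\le k\le p$. The result is always correct.
\end{lemma}
\begin{proof}
Let $h_0=h-\tau$. By~\eqref{eq:nocarry}, $h(\bar a+\bar b)=h(\bar a)+h_0(\bar b)$ in $\F_p$. Expanding $(\bar a+\bar b)^e$ gives
\[
h(\partial^eR)=\sum_{i=0}^e\binom ei\,h(\partial^i\bar A)\star_ph_0(\partial^{e-i}\bar B)\;-\;h(\partial^eC).
\]
Entry $y$ of the left side is the $e$-th moment of $R$ restricted to bucket $y$. The preprocessing builds the hashed vectors on the right side for $e=0,1,2$. Lemma~\ref{lem:prefix} then gives three moments of each of the first $k$ buckets, and we apply Lemma~\ref{lem:moments}.
\end{proof}

We only ever add entries of singleton buckets to $C$. These are exact and were missing before, so $C$ stays exact.

\section{Reaching High Success Probability}\label{sec:whp}

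\subsection{Recovery with early stopping}

Put $\theta=2^{-13}$ and $k_0=\theta^{-4}$. For a given hash function, let $f_k$ be the fraction of singletons among the first $k$ buckets. In particular, $f_p$ is the fraction among all buckets. Our main subroutine is Algorithm~\ref{alg:step}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Step(p)$, for a prime $p\ge2M$}\label{alg:step}
Draw a random hash function into $p$ buckets\;
$k\gets\min\{k_0,p\}$, and inspect the first $k$ buckets\;
\While{$k<p$ \textnormal{and} $f_k\ge\theta+k^{-1/4}$}{
  $k\gets\min\{k^2,p\}$, and inspect the first $k$ buckets\;
}
Add to $C$ the entries of the singletons among the first $k$ buckets\;
\Return{\textnormal{\textsf{empty} if the first $128$ buckets were all empty, and \textsf{occupied} otherwise}}\;
\end{algorithm}

In this subsection the tags and the current list $C$ are fixed, and probabilities refer to the new hash function. We first show that a prefix of the buckets is a good sample.

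\begin{lemma}\label{lem:sample}
For $1\le k\le p$ we have $\Ex|f_k-f_p|\le1/(2\sqrt k)$.
\end{lemma}
\begin{proof}
Let $\pi(y)=\alpha y+\beta$ be a uniformly random affine permutation of $\F_p$. Since $\pi\circ h$ has the same distribution as $h$, we may fix $h$ and prove the bound for $\pi\circ h$. This only renames the buckets, so $f_p$ is now fixed. For $y\ne y'$, the pair $(\pi^{-1}(y),\pi^{-1}(y'))$ is a uniformly random pair of distinct buckets. Hence the indicators of ``bucket $y$ is a singleton'' have mean $f_p$ and nonpositive covariances. It follows that $\Ex(f_k-f_p)^2\le f_p(1-f_p)/k\le1/(4k)$, and Cauchy--Schwarz finishes the proof.
\end{proof}

The next lemma is the heart of the argument. It holds whether or not $p$ is well chosen.

\begin{lemma}[Cost of a step]\label{lem:cost}
Let $J$ be the number of entries that $\Step(p)$ recovers. Its running time is
\[
O\big(\|A\|_0+\|B\|_0+\|C\|_0+p+J\log p+pW\big),
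\]
where $W\ge0$ is a random variable with $\Ex[2^{W/16}]\le16$.
\end{lemma}
\begin{proof}
Let $K$ be the final value of $k$. Every iteration except possibly the last doubles $\log k$. So by Lemma~\ref{lem:inspect}, the inspections take $O(p\log K)$ time after the preprocessing. If $J\ge\theta p$, this is $O(J\log p)$ and we set $W=0$. Otherwise we set $W=\log K$.

For each $k\in\{k_0,k_0^2,k_0^4,\dots\}$ below $p$, put $k'=\min\{k^2,p\}$, and let $E_k$ be the event that $K=k'$ and $J<\theta p$. On $E_k$ the test at $k$ was passed, so $f_k\ge\theta+k^{-1/4}$. Also $f_{k'}<\theta+k^{-1/2}$: if $k'<p$, this is because the test at $k'=k^2$ failed, and if $k'=p$, it is because $f_p=J/p<\theta$. Thus $E_k$ implies
\[
f_k-f_{k'}>k^{-1/4}-k^{-1/2}\ge\tfrac12k^{-1/4}.
\]
Lemma~\ref{lem:sample} and the triangle inequality give $\Ex|f_k-f_{k'}|\le k^{-1/2}$. So $\Pr[E_k]\le2k^{-1/4}$ by Markov's inequality. On $E_k$ we have $2^W\le k^2$, and if no $E_k$ occurs then $2^W\le k_0$. Therefore
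\[
\Ex[2^{W/16}]\le k_0^{1/16}+\sum_k2k^{-1/4}\cdot k^{1/8}<10+1.\qedhere
\]
\end{proof}

\begin{lemma}[Progress of a step]\label{lem:progress}
Suppose the tags are distinct, and let $r=\|R\|_0\ge1$. In each of the following cases, the stated outcome of $\Step(p)$ has probability at least $3/4$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $p\ge512r$, it returns \textnormal{\textsf{empty}}.
\item If $p\le32r$, it returns \textnormal{\textsf{occupied}}.
\item If $16r\le p\le1024r$, it recovers at least $r/2$ entries.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of positions in the first $128$ buckets has mean $\lambda=128r/p$. By pairwise independence its variance is at most $\lambda$. So it is nonzero with probability at most $\lambda$ (Markov), and zero with probability at most $1/\lambda$ (Chebyshev). This proves (a) and (b).

For (c), the expected number of positions that share their bucket is at most $r^2/p\le r/16$. So with probability at least $7/8$ there are at least $r/2$ singletons, and then $f_p\ge r/(2p)\ge2^{-11}$. All of them are recovered unless the loop stops at some $k<p$. That requires $f_k<2\theta=2^{-12}$, and hence $|f_k-f_p|>2^{-12}$. By Lemma~\ref{lem:sample} and Markov's inequality, the probability of such a deviation for some $k\in\{k_0,k_0^2,k_0^4,\dots\}$ is at most $\sum_k2^{11}/\sqrt k<1/8$.
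\end{proof}

\subsection{A random walk on the number of buckets}

Algorithm~\ref{alg:attempt} runs $L=32\log T$ steps, and uses the answer of each step to adjust the number of buckets for the next.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Attempt(M)$}\label{alg:attempt}
Draw the tags and form $\bar A,\bar B$; set $C\gets0$ and $m\gets2M$\;
Sieve to find a prime $p_j\in[j,2j]$ for every power of two $j\le128T$\;
\For{$i\gets1,\dots,L$}{
  \leIf{$\Step(p_m)=\textnormal{\textsf{empty}}$}{$m\gets\max\{m/2,\,2M\}$}{$m\gets\min\{2m,\,128T\}$}
}
Draw a random hash function into $p_T$ buckets, inspect all of them, and add the entries of the singletons to $C$\label{line:final}\;
\lIf{$\|C\|_1\ne\|A\|_1\|B\|_1$}{\Return{$\bot$}}
\Return{\textnormal{the vector obtained from $C$ by adding up entries with equal heads}}\;
\end{algorithm}

\begin{lemma}\label{lem:attempt}
$\Attempt(M)$ returns either $A\star B$ or $\bot$. There is an absolute constant $c$ such that, if $4^dt\le T$, it returns $A\star B$ within $cT\log T$ time with probability at least $1-2/\sqrt T$.
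\end{lemma}
\begin{proof}
We always have $0\le C\le D$ and $\|D\|_1=\|A\|_1\|B\|_1$. So the final check passes exactly when $C=D$, and then the output is $A\star B$ by~\eqref{eq:untag}.

Now let $4^dt\le T$. By Lemma~\ref{lem:tags}, $\|D\|_0\le T$, and the tags are distinct except with probability $1/(2M^2)$. Fix distinct tags.

\medskip\noindent\emph{Running time.}
The sieve, Line~\ref{line:final}, and sorting $C$ by heads take $O(T\log T)$ time. All the primes are $O(T)$, and the $L$ steps together recover at most $T$ entries. By Lemma~\ref{lem:cost}, the steps therefore take
\[
O\big(TL+T\log T+T(W_1+\dots+W_L)\big)
\]
time, where $\Ex[2^{W_i/16}]\le16$ conditioned on all earlier steps. Hence $\Ex[2^{(W_1+\dots+W_L)/16}]\le2^{4L}$. By Markov's inequality, $W_1+\dots+W_L\le16(4L+\log T)$ except with probability $1/T$. In that case the total time is $O(T\log T)$.

\medskip\noindent\emph{The loop leaves fewer than $M$ entries.}
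Let $r=\|R\|_0$ be the current number of missing entries. Call an iteration \emph{good} if $r<M$ at its start, or else if
\begin{itemize}
\item $m\ge512r$ and the step returns \textsf{empty}, or
\item $m\le16r$ and the step returns \textsf{occupied}, or
\item $16r<m<512r$ and the step at least halves $r$.
\end{itemize}
Since $m\le p_m\le2m$, Lemma~\ref{lem:progress} shows that each iteration is good with probability at least $3/4$, conditioned on the past. So at least $5L/8$ iterations are good, except with probability $e^{-L/32}\le1/T$.

Suppose that this many are good, but $r\ge M$ holds to the end of the loop. Consider the potential
\[
\Phi=\Big|\log\frac{m}{128r}\Big|+3\log r\;\ge\;0.
\]
At the start $m=2M\ge128$ and $M\le r\le T$, so $\Phi\le4\log T$. In each iteration, account first for the change of $m$ and then for the change of $r$. The former raises $\Phi$ by at most $1$. The latter divides $r$ by some $x\ge1$, which lowers $\Phi$ by at least $2\log x$. So no iteration raises $\Phi$ by more than $1$.

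A good iteration lowers $\Phi$ by at least $1$. In the first two cases, $m$ moves by a factor of two towards $128r$ without passing it, and the limits $2M$ and $128T$ do not interfere because $M\le r\le T$. In the third case $x\ge2$. In total $\Phi$ falls by at least $5L/8-3L/8=8\log T$, a contradiction.

\medskip\noindent\emph{The last entries.}
If $r<M$ at Line~\ref{line:final}, then two missing entries collide with probability at most $\binom r2/p_T\le1/(2M^2)$. If there is no collision, all of them are recovered.

\medskip
The four failure probabilities add up to at most $1/M^2+2/T\le2/\sqrt T$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:final}

It remains to guess $T$.

\begin{mainrestated}
There is a Las Vegas algorithm that takes $A,B\in\N^N$ and outputs $A\star B$, and whose running time is $O(t\log t)$ with probability at least $1-1/t$, where $t=\|A\star B\|_0$.
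\end{mainrestated}
\begin{proof}
Run one round for each $M=64,128,256,\dots$, with $T=M^4$, until an answer is found. If $T\ge\|A\|_0\|B\|_0$, the round computes $A\star B$ by listing and sorting all pairs of nonzero entries. Otherwise $T<t^2$, as assumed in Section~\ref{sec:hash}, and the round runs $\Attempt(M)$ with fresh randomness for at most $cT\log T$ time. The algorithm always terminates, and its answer is always correct by Lemma~\ref{lem:attempt}.

Each round takes $O(T\log T)$ time, and $T$ grows by a factor of $16$ per round. Consider the first two rounds with $T\ge4^dt$. Both have $T=O(t)$, so the total time up to their end is $O(t\log t)$. Each of them fails with probability at most $2/\sqrt T\le1/\sqrt t$. So the algorithm continues past them with probability at most $1/t$.
\end{proof}

The expected time is $O(t\log t)$ as well. From the first round with $T\ge4^dt$ on, each round fails with probability at most $2/M^2\le2^{-11}$, while $T\log T$ grows by a factor of at most $32$ per round.

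\end{document}
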